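% Claude. Autonomous unpublished manuscript
\documentstyle{amsppt}
\magnification=1200 \NoBlackBoxes

\def\X{\Cal X}
\def\Y{\Cal Y}
\def\Z{\Cal Z}
\def\U{\Cal U}
\def\K{\Cal K}
\def\L{\Cal L}
\def\O{\Cal O}
\def\C{\Bbb C}
\def\P{\Bbb P}
\def\p{\partial}
\def\l{\ell}
\def\ph{\varphi}

\topmatter
\title A short proof of the Clemens--Ran bound
for subvarieties of generic hypersurfaces\endtitle
\rightheadtext{The Clemens--Ran bound}
\abstract We give a short proof of the theorem of Clemens and Ran on
twisted canonical forms on subvarieties of a generic projective
hypersurface, including its refinements in codimension 2 and for curves
on the sextic threefold. A count of constants replaces the Lie bracket
computation, and varieties of osculating lines are not used. No
restriction on the degree is needed.\endabstract
\endtopmatter

\document

Subvarieties of a generic hypersurface $X\subset\P^n$ of large degree
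$d$ tend to carry canonical forms. Clemens [C1] showed that $X$ has no
rational curves if $d\geq 2n-1$. Ein [E] extended this to subvarieties
of any dimension $k$, and Voisin [V] proved that for $k\leq n-3$ the
geometric genus is positive once $d\geq 2n-1-k$. Below that range the
lines on $X$ sweep out exceptions. Pacienza [P1] showed that there are
no others when $d=2n-2-k$ and $1\leq k\leq n-5$, and Clemens and Ran
[CR1] obtained a bound in a much wider range. For later extensions,
which are not treated here, see [CR2], [P2] and [A].

The purpose of this paper is to give a short proof of the main theorem
of [CR1]. We work over $\C$, with $n\geq 2$. A hypersurface is
{\it generic} if it lies outside a suitable countable union of proper
subvarieties of the space of hypersurfaces. Twists on $Y$ are by the
pullback of $\O_{\P^n}(1)$.

\proclaim{Theorem 0.1} Let $X\subset\P^n$ be a generic hypersurface of
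degree $d$. Let $f:Y\to X$ be a desingularization of an irreducible
$k$-dimensional subvariety, whose linear span has dimension $p$, and put
$$t=\max\Bigl(0,\,n+1-d+\Bigl[\frac{n-k}{2}\Bigr]\Bigr).$$
If $f(Y)$ does not lie in the union of the lines on $X$, then
$$h^0(\omega_Y(t))>0.\tag 0.1$$
If $k=n-3$ and $f(Y)$ is not ruled by lines, then

(i) the inequality (0.1) holds;

(ii) for $d\geq n+2$ one has
$$h^0(\omega_Y)+1\geq\min(p,4).\tag 0.2$$
If $n=4$, $d=6$ and $k=1$, then either $g(Y)\geq 3$, or $g(Y)=2$ and
$p=3$.
\endproclaim

\remark{Remark 0.2} This is Theorem 0.1 of [CR1] without its hypotheses
$d\geq n$ and $d(d+1)/2\geq 3n-1-k$. The proof also shows that (0.1)
holds without exception when $t\geq 2$.\endremark

\remark{Remark 0.3} The proof in [CR1] starts from Voisin's observation
that the failure of (0.1) singles out a line $\l$ through a general
point $x$ of $f(Y)$. Three steps follow. A Lie bracket computation shows
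that a certain distribution is integrable, whence $\l$ has contact at
least $d$ with $X$. Contact exactly $d$ is then excluded, using the
canonical bundle of the variety of osculating lines and global
generation on the Grassmannian. Lastly, for $k=n-3$, a vector field is
integrated to produce the ruling. The first two steps also underlie the
account in [C2].

Brackets have since been avoided in special situations. Coskun and Riedl
[CoR2] treat curves through a classification of families of linear
spaces. Closest to our argument are those of Yeong [Y] and Lou and Zhao
[LZ, \S 3.1] for curves, which build on [CoR3]. There every form
vanishing on $\l$ is tangent to the family, and one deduces that the
normal derivatives of the equation of $X$ along $\l$ can be varied
freely. That hypothesis is not available for Theorem 0.1, and the
canonical bundle of the osculating variety is still needed in [LZ].
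\endremark

We keep Voisin's line and replace all three steps. For the first, fix
$x$ and $\l$. The normal derivatives along $\l$ are then the columns of
a matrix which must have small rank. Unless $\l$ has contact at least
$d$, this imposes more conditions on the equation of $X$ than the
dimension of the family allows (Proposition 4.1). For the second, the
same count shows that a line of contact exactly $d$ is not tangent to
$f(Y)$. Its tangent direction and its twisted cotangent direction then
both contribute to the normal sheaf, and their product is $\O(1)$, which
is more positivity than we need (Alternative 5.1). The third step
becomes a comparison of dimensions, because the count also gives
$d\geq n+1$.

In \S 1 we set up the variational method of [C1], [E] and [V]. In \S 2
and \S 3 we prove two elementary lemmas, whose ideas come from
[CR1, \S\S 3--4]. The new arguments are in \S 4 and \S 5, and the
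statements for $k=n-3$ are deduced in \S 6. Apart from textbook facts,
we quote only the classical bound on the dimension of a family of plane
curves, and only for plane curves on the sextic.

\heading 1. The setting\endheading

If $k=n-1$, then $f$ is birational and (0.1) follows from adjunction. So
assume $k\leq n-2$, and put $m=d-n-1+t$. Then
$$m\geq 1,\qquad m\geq d-n-1,\qquad 2m\geq n-1-k.\tag 1.1$$
Let $\L_j$ be the space of forms of degree $j$ in $X_0,\dots,X_n$. Let
$M^j_x$ and $M^j_\l$ be the subspaces vanishing at a point $x$ and on a
line $\l$. Let $S\subset\L_d$ be the set of $F$ defining a smooth
hypersurface $X_F$, and let
$$\X=\{(x,F):F(x)=0\}\subset\P^n\times S.$$
The group $G=GL(n+1)$ acts on $\X$.

The triples $(F,Y,f)$ fall into countably many algebraic families, and
a generic $F$ avoids those which do not dominate $S$. By noetherian
induction it is enough to prove the theorem for the general member of
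an irreducible family which does. Thus we are given a smooth projective
family $\Y\to B$ with $B$ irreducible, a smooth morphism $B\to S$, and
an $S$-morphism $f:\Y\to\X$. Replace $B$ and $\Y$ by $G\times B$ and
$G\times\Y$, so that the family contains all translates of its members.
Then the closure
$$\Z\subset\X$$
of $f(\Y)$ is irreducible and $G$-stable, and its codimension $c$
satisfies
$$c\leq n-1-k\leq 2m.\tag 1.2$$

At a smooth point $(x,F)$ of $\Z$, set
$$T=\{P\in M^d_x:(0,P)\text{ is tangent to }\Z\}.$$
For each linear vector field $\xi=\sum a_{ij}X_i\p_j$, the vector
$(\xi(x),-\xi F)$ is tangent to a $G$-orbit, hence to $\Z$. So the
tangent space of $\Z$ maps onto $T_x\P^n$, and the normal space to $\Z$
in $\X$ is
$$Q=M^d_x/T.$$
For the same reason,
$$\xi F\in T\quad\text{if }\xi(x)=0,\tag 1.3$$
and more generally
$$\xi F\text{ and }\xi(x)\text{ have the same image in }Q
\quad\text{if }\xi(x)\in T_xX_F.\tag 1.4$$

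Now let $Y$ be the fibre over a general $b\in B$, let $X=X_F$ be the
corresponding hypersurface, and define a sheaf on $Y$ by
$$N=\operatorname{coker}\,(T_{\Y}|_Y\to f^*T_{\X}|_Y).$$
By generic smoothness, the fibre of $N$ at a general point $y$ is the
space $Q$ at $f(y)$. Since $T_bB\to T_FS$ is onto, the snake lemma gives
an exact sequence
$$\ker(T_bB\to T_FS)\otimes\O_Y\to f^*T_X/T_Y\to N\to 0.\tag 1.5$$
Let $M^j$ be the bundle on $Y$ with fibres $M^j_x$. As $M^d$ is the
pullback of $T_{\X/\P^n}$, there is a map $M^d\to N$. At a general point
it is the projection $M^d_x\to Q$.

\heading 2. Positivity\endheading

Let $H$ be the hyperplane class on $Y$. For divisor classes,
$\alpha\geq\beta$ means that $\alpha-\beta$ is linearly equivalent to an
effective divisor, possibly zero. Closed sets of codimension at least 2
may be ignored in proving such inequalities.

The class $c_1$ is additive on coherent sheaves and is $\geq 0$ on
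torsion sheaves. Hence $c_1(A)\geq c_1(A')$ whenever $A'$ is a subsheaf
or a quotient of $A$ of the same rank. In particular $c_1(A)\geq 0$ if
$A$ is globally generated. So (1.5) gives $c_1(N)\leq K_Y-(d-n-1)H$,
that is,
$$K_Y+tH\geq c_1(N)+mH.\tag 2.1$$

The next lemma is a version of the argument of [CR1, \S 4], phrased with
scrolls as in [CoR1].

\proclaim{Lemma 2.1} If $A$ is a quotient of $M^1$ of rank $r$, then
$c_1(A)+H\geq 0$ and
$$h^0(c_1(A)+H)\geq\min(p+1-r,3).$$\endproclaim

\demo{Proof} Let $\K\subset M^1\subset\L_1\otimes\O_Y$ be the kernel.
Since $c_1(M^1)=-H$, we have $-c_1(\K)=c_1(A)+H$. At a general $y$, the
linear forms in $\K$ cut out an $r$-plane $\Pi(y)$ through $f(y)$. Its
Pl\"ucker coordinates are sections of $(\det\K)^{-1}$, spanning a space
of some dimension $h\geq 1$. If $h=1$, then $\Pi$ is constant and
$p\leq r$. If $h=2$, then $\Pi$ traces out a line in the Grassmannian.
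Such a line is a pencil of $r$-planes in a $\P^{r+1}$, so $p\leq r+1$.
\qed\enddemo

\heading 3. Linear systems at a point\endheading

Let $T\subset M^d_x$ be any subspace of codimension at most $2m$, and let
$Q=M^d_x/T$. For general $P_1,\dots,P_m\in\L_{d-1}$, put
$$U_j=\text{image of }P_1M^1_x+\dots+P_jM^1_x\text{ in }Q,\qquad U_0=0.$$
Voisin's line appears when these fail to fill $Q$. The following
statement, and the use of symmetry in its proof, are adapted from
[CR1, Lemma 3.2].

\proclaim{Lemma 3.1} If $U_m\neq Q$, there is a line $\l$ through $x$,
determined by $T$ alone, with the following properties.

(i) Multiplication by $P_m$ induces an isomorphism
$M^1_x/M^1_\l\simeq U_m/U_{m-1}$.

(ii) $Q/U_m$ is the quotient of
$$Q_\l=M^d_x/(T+M^d_\l)$$
by $m$ general vectors. In particular $s=\dim Q_\l$ is at least $m+1$.
\endproclaim

\demo{Proof} As the $P_i$ are general, $\dim U_j/U_{j-1}$ is the largest
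rank of a multiplication map $P:M^1_x\to Q/U_{j-1}$ with $P\in\L_{d-1}$.
These $m$ numbers are therefore nonincreasing. They are positive because
$M^d_x=\L_{d-1}M^1_x$, and their sum is less than $2m$. So the last one
is 1.

Thus the maps $P:M^1_x\to Q/U_{m-1}$ form a linear space of maps of rank
at most 1, whose images span a space of dimension at least 2. Two maps
of rank 1 with different images and different kernels have a sum of
rank 2. It follows that all our nonzero maps have the same kernel. This
hyperplane of $M^1_x$ is $M^1_\l$ for a line $\l$ through $x$. So (i)
holds, and $M^d_\l=\L_{d-1}M^1_\l$ maps into $U_{m-1}$.

For any other line $\l'$ through $x$ we have $M^d_\l+M^d_{\l'}=M^d_x$.
Hence $\l$ is the only line through $x$ for which $M^d_\l$ maps into
$U_m$, and so it depends symmetrically on $P_1,\dots,P_m$. By
construction it does not depend on $P_m$. Therefore it depends on none
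of them.

Finally, choose $X_1\in M^1_x$ not vanishing on $\l$. Then $Q/U_m$ is the
quotient of $Q_\l$ by the classes of $X_1P_1,\dots,X_1P_m$. These are
general, since $X_1\L_{d-1}$ maps onto $Q_\l$.\qed\enddemo

\heading 4. A count of constants\endheading

We return to $\Z$, and suppose in this section that $U_m\neq Q$ at its
general point. By (1.2), Lemma 3.1 applies there.

\proclaim{Proposition 4.1} We have $s\leq d-n+1$. Moreover, at a general
point $(x,F)\in\Z$, either

(i) $\l\subset X_F$; or

(ii) $s=m+1$, the line $\l$ is tangent to $X_F$ at $x$, and $T_x\l$ has
nonzero image in $Q_\l$.\endproclaim

\demo{Proof} The line $\l=\l(x,F)$ depends rationally on $(x,F)$, and
$G$-equivariantly because it is determined by $T$. Shrink $\Z$ to a
smooth $G$-stable open set on which $\l$ is a morphism and $s$ is
constant. Then $\Z$ maps equivariantly to the variety of flags $(x,\l)$,
which is homogeneous of dimension $2n-1$ with connected stabilizers. So
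it suffices to study the fibre $Z$ over
$$x=[1,0,\dots,0],\qquad \l=\{X_2=\dots=X_n=0\}.$$
This fibre is smooth and irreducible, of codimension $c+n-1$ in $M^d_x$.

Identify $E=M^d_x/M^d_\l$ with the $d$-dimensional space of forms of
degree $d$ in $X_0,X_1$ divisible by $X_1$. For $F\in Z$, the image
$\bar T\subset E$ of $T$ has codimension $s$. Write
$$F\equiv\ph+X_2\ph_2+\dots+X_n\ph_n\mod (X_2,\dots,X_n)^2,$$
where $\ph$ and the $\ph_i$ are forms in $X_0,X_1$. Applying (1.3) to the
Euler field and to the fields $X_1\p_i$, we get
$$\ph,\ X_1\p_0\ph,\ X_1\ph_2,\ \dots,\ X_1\ph_n\in\bar T.\tag 4.1$$

Let $\Gamma\subset E$ be the closure of the image of $Z$ under
$F\mapsto\ph$. Fix a general $\ph\in\Gamma$ and let $Z_\ph$ be the fibre
over it. Let $D\subset E$ be the span of
$$T_\ph\Gamma,\quad\ph,\quad X_1\p_0\ph,$$
together with $X_0\p_1\ph$ in case the closed condition
$(X_0\p_1F)|_\l\in\bar T$ holds on all of $Z$. For every $F\in Z_\ph$,
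generic smoothness shows that $T_\ph\Gamma$ is the image of
$T_FZ\subset T$. So the fixed space $D$ lies in $\bar T$ for every
$F\in Z_\ph$. We claim that
$$\dim D\leq d-n+1-s.\tag 4.2$$

Suppose instead that $u=\dim D-(d-n+1-s)$ is positive. The codimension of
$Z_\ph$ in the affine space $\ph+M^d_\l$ is
$$c+n-1-d+\dim\Gamma\ \leq\ c+n-1-d+\dim D\ =\ c-s+u.$$
On that affine space the $\ph_i$ are arbitrary, so
$$F\mapsto(X_1\ph_2,\dots,X_1\ph_n)\in(E/D)^{n-1}$$
is an affine linear surjection onto the $a\times(n-1)$ matrices, where
$a=d-\dim D$. For $F\in Z_\ph$ the columns lie in $\bar T/D$ by (4.1), so
the matrix has rank at most $a-s$. Since $n-1-(a-s)=u$, the matrices of
rank at most $a-s$ have codimension $su$. Therefore $su\leq c-s+u$, and
$$s-1\leq(s-1)u\leq c-s.$$
This contradicts $2s\geq 2m+2\geq c+2$. So (4.2) holds, and in particular
$s\leq d-n+1$.

If $\ph=0$ we are in case (i). Otherwise $\dim D\geq 1$, while
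$s\geq m+1\geq d-n$ by (1.1). Then (4.2) forces
$$s=m+1=d-n,\qquad D=\C\ph.$$
Thus $\ph$ is an eigenvector of the nilpotent operator $X_1\p_0$, so
$\p_0\ph=0$ and $\ph$ is a multiple of $X_1^d$. As $d\geq 2$, the line
$\l$ is tangent to $X_F$ at $x$. Also $X_0\p_1\ph$ is a nonzero multiple
of $X_0X_1^{d-1}$, and so is not in $D$. By the definition of $D$, this
means that $(X_0\p_1F)|_\l\notin\bar T$ for general $F\in Z$. The value
of $X_0\p_1$ at $x$ spans $T_x\l$, so by (1.4) the image of $T_x\l$ in
$Q_\l=E/\bar T$ is nonzero.\qed\enddemo

\heading 5. The main estimate\endheading

\proclaim{Alternative 5.1} For the general member $Y$ of the family, one
of the following holds.

(a) $K_Y+tH\geq c_1(A)+H$ for a quotient $A$ of $M^1$ of rank at most
$n-1-k$.

(b) $K_Y+tH\geq 2H$.

(c) $d\geq n+m$, and $f(Y)$ lies in the union of the lines on $X$.
\endproclaim

\demo{Proof} Choose $(y,P_1,\dots,P_m)$ general in
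$\Y\times\L_{d-1}^m$, and let $Y$ be the fibre through $y$. Let
$\U_j\subset N$ be the image of $P_1M^1+\dots+P_jM^1$, so that its fibre
at $y$ is $U_j$. Each $\U_j/\U_{j-1}$ is a quotient of $M^1$, so by
Lemma 2.1
$$c_1(\U_j/\U_{j-1})+H\geq 0.\tag 5.1$$
If $U_m=Q$, then $N/\U_m$ is torsion, and (2.1) and (5.1) give (a) with
$A=\U_1$.

Otherwise Proposition 4.1 applies and gives $d\geq n-1+s\geq n+m$. In its
case (i) we obtain (c), since the union of the lines on $X$ is closed.

Suppose we are in its case (ii). Outside a set of codimension at least 2
in $Y$, the rational map $\l$ is a morphism. There the spaces $T_x\l$
form a line subbundle $\Lambda\subset f^*T_X$, and the spaces $M^1_\l$
form a subbundle of $M^1=f^*\Omega_{\P^n}(1)$ with quotient
$\Lambda^{-1}(1)$. By Lemma 3.1(i), this quotient is $\U_m/\U_{m-1}$
modulo torsion. Hence
$$c_1(\U_m/\U_{m-1})\geq H-c_1(\Lambda).$$
Next, $Q_\l$ has dimension $m+1$, and the image of $T_x\l$ in it is
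nonzero and independent of the $P_i$. That image therefore does not lie
in the span of $m$ general vectors. By Lemma 3.1(ii), the sheaf $N/\U_m$
has rank 1 and the map $\Lambda\to f^*T_X\to N/\U_m$ is injective. Hence
$$c_1(N/\U_m)\geq c_1(\Lambda).$$
Adding these two inequalities, we get $c_1(N/\U_{m-1})\geq H$. By (5.1),
$c_1(\U_{m-1})\geq-(m-1)H$. So $c_1(N)+mH\geq 2H$, and (2.1) gives (b).
\qed\enddemo

The inequality (0.1) holds in case (a) by Lemma 2.1, and evidently in
case (b). This proves the first assertion of Theorem 0.1. In case (c) we
have $t=m+n+1-d\leq 1$, which gives the last assertion of Remark 0.2.

\heading 6. The case $k=n-3$\endheading

Lines in $\P^n$ depend on $2n-2$ parameters, and each imposes $d+1$
conditions on $F$. So the lines on $X$ form finitely many complete
irreducible families, each sweeping out a variety of dimension at most
$2n-2-d$. In case (c) we have $d\geq n+1$, so these varieties have
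dimension at most $n-3$. When $k=n-3$, the one which contains $f(Y)$ must
equal it, and $f(Y)$ is ruled by lines.

Thus if $k=n-3$ and $f(Y)$ is not ruled by lines, (a) or (b) holds. This
proves part (i) of the theorem. If also $d\geq n+2$, then $t=0$. In case
(a), $A$ has rank at most 2, and Lemma 2.1 gives
$h^0(\omega_Y)\geq\min(p-1,3)$. In case (b),
$h^0(\omega_Y)\geq h^0(\O_Y(1))\geq p+1$. This proves part (ii).

Finally, let $Y$ be a curve of genus $g$ on a generic sextic threefold.
By the count above $X$ contains no line, so $p\geq 2$ and (0.2) applies.
It gives $g\geq 3$ if $p=4$, and $g\geq 2$ if $p=3$.

For $p=2$ we count parameters, as in [CR1, \S 4]. Here $f(Y)$ is a plane
curve of degree $e$, with $2\leq e\leq 6$. The reduced irreducible curves
in $\P^2$ of degree $e$ and geometric genus $g$ form a family of
dimension at most $3e+g-1$ ([Z], [AC]). The planes in $\P^4$ depend on 6
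parameters. Containing a given plane curve of degree $e$ imposes
$$28-\frac{(8-e)(7-e)}{2}=\frac{e(15-e)}{2}$$
conditions on a sextic. As $X$ is generic, this number is at most
$3e+g+5$, so
$$g\geq\frac{e(9-e)}{2}-5.$$
This is impossible for a conic, and gives $g\geq 4$ for $3\leq e\leq 6$.
The proof of Theorem 0.1 is complete.\qed

\Refs
\widestnumber\key{CoR3}

\ref\key A\by T. Abe\paper Subvarieties of geometric genus zero of a very
general hypersurface\jour Algebr. Geom.\vol 10\yr 2023\pages 41--86\endref

\ref\key AC\by E. Arbarello and M. Cornalba\paper A few remarks about the
variety of irreducible plane curves of given degree and genus\jour Ann.
Sci. \'Ecole Norm. Sup.\vol 16\yr 1983\pages 467--488\endref

\ref\key C1\by H. Clemens\paper Curves on generic hypersurfaces\jour Ann.
Sci. \'Ecole Norm. Sup.\vol 19\yr 1986\pages 629--636\endref

\ref\key C2\by H. Clemens\paper Bounding the genus of subvarieties of
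generic hypersurfaces from below\paperinfo arXiv:math/0211257\endref

\ref\key CR1\by H. Clemens and Z. Ran\paper On the geometric genus of
subvarieties of generic hypersurfaces\paperinfo arXiv:math/0204256\endref

\ref\key CR2\by H. Clemens and Z. Ran\paper Twisted genus bounds for
subvarieties of generic hypersurfaces\jour Amer. J. Math.\vol 126
\yr 2004\pages 89--120\endref

\ref\key CoR1\by I. Coskun and E. Riedl\paper Algebraic hyperbolicity of
the very general quintic surface in $\P^3$\jour Adv. Math.\vol 350
\yr 2019\endref

\ref\key CoR2\by I. Coskun and E. Riedl\paper Clustered families and
applications to Lang-type conjectures\paperinfo arXiv:2010.11301\endref

\ref\key CoR3\by I. Coskun and E. Riedl\paper Algebraic hyperbolicity of
very general surfaces\jour Israel J. Math.\vol 253\yr 2023\endref

\ref\key E\by L. Ein\paper Subvarieties of generic complete intersections
\jour Invent. Math.\vol 94\yr 1988\pages 163--169\endref

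\ref\key LZ\by S. Lou and J. Zhao\paper Algebraic hyperbolicity of very
general hypersurfaces in projective spaces\paperinfo arXiv:2609.15628
\endref

\ref\key P1\by G. Pacienza\paper Rational curves on general projective
hypersurfaces\jour J. Algebraic Geom.\vol 12\yr 2003\pages 245--267\endref

\ref\key P2\by G. Pacienza\paper Subvarieties of general type on a general
projective hypersurface\jour Trans. Amer. Math. Soc.\vol 356\yr 2004\endref

\ref\key V\by C. Voisin\paper On a conjecture of Clemens on rational curves
on hypersurfaces\jour J. Differential Geom.\vol 44\yr 1996\pages 200--213
\finalinfo Correction, ibid. 49 (1998), 601--611\endref

\ref\key Y\by W. Yeong\paper Algebraic hyperbolicity of very general
hypersurfaces in products of projective spaces\jour Israel J. Math.
\yr 2025\endref

\ref\key Z\by O. Zariski\paper Dimension-theoretic characterization of
maximal irreducible algebraic systems of plane nodal curves of a given
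order $n$ and with a given number $d$ of nodes\jour Amer. J. Math.
\vol 104\yr 1982\pages 209--226\endref
\endRefs

\enddocument
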